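# Guaranteed compression after impact strains and an optimal distribution of tow gaps for robotically laminated structures

Claude

*Autonomous unpublished manuscript*

**Abstract** Tests have suggested that the tow gaps left by Automated Fibre Placement (AFP) can improve Compression After Impact (CAI) strength. This paper identifies gaps for which a benefit can be proved, within geometrically nonlinear thin-film theory. A closed-form Barrier model gives a strain below which a delamination cannot reach a prescribed area. It holds for any delamination shape, stacking sequence and mode mixity, and is extended to any distribution of gaps. For an uncoupled sublaminate under uniaxial force, channels that cross the load open a delamination immediately, whereas channels along the load always delay buckling. In the limit of close spacing, the optimal distribution is a set of stacked, load-aligned lanes covering half the width. Lanes of depth $d$ raise the buckling strain of a delamination of length $L$ by at least $\pi^2d^2/L^2$. In an example, lanes 0.5mm and 1mm deep raise the guaranteed strain by 14% and 42%. An explicit bound for finite spacing is also derived.

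## 1 Introduction

Automated fibre placement builds Carbon Fibre Reinforced Plastic (CFRP) parts from courses of narrow tows, and on tapered parts gaps are left between the courses. During consolidation the overlying plies sink into each gap and form a channel. The consequences have been measured for in-plane strength [Croft et al. (2011); Woigk et al. (2018)] and studied for out-of-plane loading [Ghayour et al. (2020)]. As-manufactured geometry has also been included in simulations of impact and CAI [Dang et al. (2015)].

Design strains for such parts are limited by Barely Visible Impact Damage (BVID), since the sublaminate above a delamination can buckle and drive its growth. Rhead et al. (2013) tested two impacted coupons. The one with a gap near its non-impact face was 14% stronger, and both buckling and growth were inhibited. They suggested that an optimal distribution of deliberate gaps might be derived. However, the two coupons had different damage areas, and the accompanying analysis did not represent the gaps.

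That analysis used the Strip model [Butler et al. (2012)], which is related to the one-dimensional solution of Chai et al. (1981). Later models treat the sublaminate as a plate [Choudhry et al. (2019)] and include coupling, contact and mode mixity [Köllner (2021); Köllner et al. (2021)]. These estimate the onset of growth for a flat sublaminate of prescribed outline, and are not proven bounds. Rigorous results for arbitrary delaminated regions [Bourne et al. (2017)] give scaling laws for the energy of flat isotropic films, with unspecified constants.

This paper will derive bounds with explicit constants that allow arbitrary outlines and include the gaps. It will then obtain the optimal distribution of closely spaced gaps. Several ingredients are established:

- the global energy balance of fracture [Francfort and Marigo (1998)];
- the role of the energy stored in the bonded film [Chai et al. (1981); Hutchinson and Suo (1992)];
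- the promotion of delamination by undulations [Hutchinson et al. (2000)];
- the equivalent stiffness of corrugated sheets [Briassoulis (1986); Ye et al. (2014)].

The contributions are Results 1 to 4 and the optimum that follows from them. No new tests or simulations are reported.

## 2 Barrier model for sublaminate buckling and delamination propagation

The Barrier model gives a compressive strain $\varepsilon$ below which too little energy is available for a delamination to reach a given area. It makes three assumptions.

1. The base laminate stays flat and imposes the strain $-\varepsilon e_0$, where $e_0=(1,-\nu,0)$ and $\nu$ is its Poisson's ratio. This is the thin-film assumption. The load acts along $x$.
2. The sublaminate is an elastic von Kármán plate, or a shallow shell where there are channels. It is clamped around a bounded delamination $\Omega$ of area $a$.
3. Loading starts from the unstressed state and $\varepsilon$ never decreases. The area increases continuously, though possibly rapidly, from $a_0$. Each unit of new area absorbs at least the Mode I toughness $G_{IC}$.

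**Result 1.** *Without gaps, and for any $\rho>1$, a delamination of any shape cannot reach the area $\rho a_0$ while*

$$\varepsilon<\frac{\varepsilon_m}{\rho}+\varepsilon_*\sqrt{1-\frac1\rho},\qquad \varepsilon_*=\sqrt{\frac{2G_{IC}}{H}}. \tag{1}$$

*Growth is therefore contained at every strain below*

$$\varepsilon_B=\begin{cases}\varepsilon_m+\dfrac{G_{IC}}{2H\varepsilon_m}, & \varepsilon_m>\varepsilon_*/2,\\[2mm] \varepsilon_*, & \varepsilon_m\le\varepsilon_*/2.\end{cases} \tag{2}$$

Here $A$, $B$ and $D$ are the sublaminate stiffness matrices, $N=Ae_0$ is the compressive force per unit applied strain and $H=e_0\cdot N$. The strain $\varepsilon_m$ is the least buckling strain among all shapes of area $a_0$,

$$\varepsilon_m=\inf_w\frac{\int\kappa\cdot D^*\kappa}{\int\nabla w\cdot N\nabla w},\qquad \kappa=-(w_{xx},w_{yy},2w_{xy}),\qquad D^*=D-BA^{-1}B. \tag{3}$$

The infimum is over deflections $w$ of finite bending energy that vanish outside a bounded set of area $a_0$ and give a positive denominator. Forces are read as vectors when multiplying strains and as $2\times2$ matrices when multiplying gradients. Rescaling $x$ and $y$ shows that the infimum for area $\rho a_0$ is $\varepsilon_m/\rho$.

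*2.1 Derivation*

Channels are included now for later use. Let $z(x,y)$ be the outward height of the unloaded sublaminate mid-surface. Displacements $u,v,w$ are measured from the bonded state, referred to the plane $z=0$, and set to zero outside $\Omega$. The mid-surface strain is $-\varepsilon e_0+e+z\kappa$, where

$$e=\left(u_x+\tfrac12w_x^2,\; v_y+\tfrac12w_y^2,\; u_y+v_x+w_xw_y\right).$$

This is the usual shallow shell strain for the mid-surface displacements $u-zw_x$ and $v-zw_y$.

With $b=A^{-1}B$ and $g=e+z\kappa+b\kappa$, the energy density is $\frac12(g-\varepsilon e_0)\cdot A(g-\varepsilon e_0)+\frac12\kappa\cdot D^*\kappa$. The energy released relative to the bonded state is therefore

$$R=\varepsilon J-Q,\qquad J=\int N\cdot g,\qquad Q=\tfrac12\int\left(g\cdot Ag+\kappa\cdot D^*\kappa\right). \tag{4}$$

The work done by the base is less than in the bonded state by $I=\int J\,d\varepsilon$, taken along the loading history. Kinetic energy and frictional losses are non-negative, so energy balance gives $G_{IC}(a-a_0)\le R-I$.

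It follows that $\varepsilon J-I\ge Q\ge0$, and so $d(I/\varepsilon)=(\varepsilon J-I)\,d\varepsilon/\varepsilon^2\ge0$. Since $J$, and hence $I/\varepsilon$, starts from zero, $I\ge0$. Thus at all times

$$G_{IC}(a-a_0)\le R. \tag{5}$$

To bound $R$, write $|X|_A^2=X\cdot A^{-1}X$. Every force $X$ satisfies

$$\tfrac12g\cdot Ag\ge X\cdot g-\tfrac12|X|_A^2. \tag{6}$$

Take $X=\varepsilon N-F$ on $\Omega$, with $F$ constant. Clamping makes the integrals of $\kappa$, $\nabla u$ and $\nabla v$ vanish, which leaves

$$R\le\frac a2|\varepsilon N-F|_A^2+\frac12\int\left(\nabla w\cdot F\nabla w-\kappa\cdot D^*\kappa\right)+\int zF\cdot\kappa. \tag{7}$$

This holds for all displacements, including those restricted by contact with the base.

Now set $z=0$, $a=\rho a_0$ and $F=sN$ with $s=\min(\varepsilon,\varepsilon_m/\rho)$. By Eq. (3) the middle term is not positive, so $R\le\frac12aH(\varepsilon-s)^2$. Equation (5) then requires $\varepsilon-s\ge\varepsilon_*\sqrt{1-1/\rho}$, which contradicts Eq. (1). Larger areas are excluded by continuity.

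With $\lambda=\sqrt{1-1/\rho}$, the bound in Eq. (1) is $\varepsilon_m(1-\lambda^2)+\varepsilon_*\lambda$. Its supremum over $0<\lambda<1$ is Eq. (2), attained in the first case at $\lambda=\varepsilon_*/(2\varepsilon_m)$. ∎

*2.2 Explicit buckling strain*

No search over shapes is needed. Freitas and Henrot (2004) proved that two equal discs minimise, for given area, the lowest Dirichlet eigenvalue among functions of zero mean. Hence a function $\phi$ of zero mean that vanishes outside a set of area $a_0$ satisfies

$$\int|\nabla\phi|^2\ge\frac{2\pi j^2}{a_0}\int\phi^2,$$

where $j=2.4048\ldots$ is the first zero of the Bessel function $J_0$.

For a wave vector $\xi=(k,\eta)$, let $D^*(\xi)$ be $\kappa\cdot D^*\kappa$ evaluated at $\kappa=(k^2,\eta^2,2k\eta)$. Choose vectors $n_i$ with $N_+=\sum n_in_i^T\ge N$, and a positive definite matrix $M$ with $D^*(\xi)\ge(\xi\cdot N_+\xi)(\xi\cdot M\xi)$ for all $\xi$.

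Each $\phi_i=n_i\cdot\nabla w$ has zero mean, and Parseval's identity gives $\int\kappa\cdot D^*\kappa\ge\sum\int\nabla\phi_i\cdot M\nabla\phi_i$. An area-preserving linear map turns $M$ into $\sqrt{\det M}$ times the identity. Therefore

$$\varepsilon_m\ge 2\pi j^2\sqrt{\det M}\,/\,a_0. \tag{8}$$

*2.3 Comparison with the Strip model*

The Strip model threshold for a buckling strain $\varepsilon^C$ is

$$\varepsilon_{th}=\sqrt{4(\varepsilon^C)^2+2G_{IC}/A_{11}}-\varepsilon^C .$$

For equal inputs, $\varepsilon^C=\varepsilon_m$ and $A_{11}=H$, Eq. (2) is always higher. In its first case this follows from concavity of the square root. In its second it follows because $\varepsilon_{th}<\varepsilon_*$ for $0<\varepsilon^C<2\varepsilon_*/3$. At the minimum of $\varepsilon_{th}$ the ratio is $2/\sqrt3\approx1.15$.

Note that the inputs generally differ. Also, $\varepsilon_{th}$ estimates when growth starts, whereas Eq. (1) limits how far it can go.

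## 3 Materials and analysis methods for laminates with tow gaps

Unless stated otherwise, gaps lie beneath the delaminated interface. They then change $z$ but not $A$, $B$ or $D$. The range of $z$ is denoted by $d$. Gaps are called *aligned* if $z=z(y)$, as for gaps in 0° plies. A periodic aligned profile has pitch $p$, mean $\bar z$ and variance $\sigma^2$. In buckling calculations $\Omega$ is connected and lies within $0<x<L$.

A sublaminate is called *simple* if $B=0$ and $N=(P,0,0)$. It may still be anisotropic. Since $A^{-1}N=e_0$, it has $(A^{-1})_{11}=1/P$. With aligned gaps $J=\frac12P\int w_x^2$, so its buckling strain is

$$\varepsilon^C=\min_{u,v,w}\frac{\int\left(g\cdot Ag+\kappa\cdot D\kappa\right)}{P\int w_x^2}, \tag{9}$$

with the quadratic terms dropped from $g$. As in the Strip model, no credit is taken for contact. The gap-free value for the same $\Omega$ is $\varepsilon^C_0$. An unbuckled sublaminate releases no energy and so drives no growth.

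The examples use M21/IMA, with $E_{11}=145$GPa, $E_{22}=8.5$GPa, $G_{12}=4.2$GPa, $\nu_{12}=0.35$, $G_{IC}=500$J/m² and 0.25mm plies [Rhead et al. (2013)]. In Section 4.4 the sublaminate and base are idealised as homogeneous, with the corresponding quasi-isotropic values $E=54.6$GPa and $\nu=0.32$.

## 4 Results for tow gap laminates

*4.1 Arbitrary distributions of gaps*

**Result 2.**

*(a) If the gaps are aligned and $N_y=0$, Result 1 holds unchanged, whatever their depth and spacing.*

*(b) For gaps in any directions, the area $\rho a_0$ cannot be reached while*

$$(\varepsilon-s)^2+\frac{s^2d^2}{4\theta H}\,N\cdot D^{*-1}N<\varepsilon_*^2\left(1-\frac1\rho\right) \tag{10}$$

*for some $0<\theta\le1$ and $0\le s\le(1-\theta)\varepsilon_m/\rho$.*

*(c) Suppose that the stiffness also varies, through gaps within the sublaminate or changes in its number of plies. The area $\rho a_0$ cannot be reached while $\varepsilon<\varepsilon_*\sqrt{1-1/\rho}$, where $\varepsilon_*$ uses the largest local value of $H$.*

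*Derivation.* For (a), $F_y=0$, so the last term of Eq. (7) is $-\int z(y)(F_xw_{xx}+2F_{xy}w_{xy})$. This vanishes on integration in $x$.

For (b), take $F=sN$ and measure $z$ from the middle of its range, so that $|z|\le d/2$. Then

$$\int zF\cdot\kappa\le\frac\theta2\int\kappa\cdot D^*\kappa+\frac{as^2d^2}{8\theta}N\cdot D^{*-1}N .$$

By Eq. (3), the remaining fraction $1-\theta$ of the bending energy is at least $\frac12\int\nabla w\cdot F\nabla w$. Equations (5) and (7) then contradict Eq. (10).

For (c), Eq. (6) with the local value of $X=\varepsilon N$ gives $R\le\frac12\varepsilon^2\int_\Omega H$, and Eq. (5) applies. ∎

A Poisson mismatch, $N_y\ne0$, can also be admitted in (a). Let $N'=N-(N_y/A_{22})(A_{12},A_{22},A_{26})$, which has $N'_y=0$, and let $\varepsilon_m'$ be Eq. (3) with $N'$ in place of $N$. Take $F=sN'$ with $s=\min(\varepsilon,\varepsilon_m'/\rho)$. Since $N'\cdot A^{-1}(N-N')=0$, the same argument replaces Eq. (1) by

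$$\left(H-\frac{N_y^2}{A_{22}}\right)(\varepsilon-s)^2+\frac{N_y^2}{A_{22}}\,\varepsilon^2<2G_{IC}\left(1-\frac1\rho\right). \tag{11}$$

*4.2 Sublaminate buckling*

Let $\hat A$ and $\hat D$ be the least values, over all directions, of the membrane stiffness under uniaxial force and of the stiffness in cylindrical bending. For an isotropic sublaminate $\hat A=P$ and $\hat D=D_{11}$.

**Result 3.** *Consider a simple sublaminate with smooth $z$.*

*(a) If $z_{xx}<0$ anywhere in $\Omega$, as on the shoulder of a channel that crosses the load, the closed state is not an equilibrium at any $\varepsilon>0$.*

*(b) If the gaps are aligned and $z''\neq0$ anywhere in $\Omega$, then $\varepsilon^C>\varepsilon^C_0$. One gap suffices, and it need not pass through the impact site.*

*(c) If $z=\sqrt2\,\sigma\cos(2\pi y/p)$, then for any shape and position of $\Omega$,*

$$\varepsilon^C-\varepsilon^C_0\ge\frac{\hat A}{P}\,\frac{4\pi^2\sigma^2L^2}{(L^2+p^2)^2}\left(1-\frac{5P\varepsilon_0^Cp^2}{16\pi^2\hat D}\right), \tag{12}$$

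*provided that $\vartheta=5\hat A\sigma^2p^2L^2/[4\hat D(L^2+p^2)^2]\le1$.*

*Derivation of (a).* Take $u=v=0$ and a small $w\ge0$ supported where $z_{xx}<0$. Then $J$ has the positive first-order term $-P\int z_{xx}w$, while $Q$ is of second order. Opening therefore lowers the energy to first order.

*Derivation of (b).* Equation (9) gives $\varepsilon^C\ge\varepsilon_0^C$. Equality requires a gap-free buckling mode $w$ for which $g=(g_1,g_2,g_6)$ vanishes. Eliminating $u$ and $v$ from the linearised $g$ gives

$$g_{1,yy}+g_{2,xx}-g_{6,xy}=-z''w_{xx}. \tag{13}$$

Hence $w_{xx}=0$ on an open set. The mode solves an elliptic equation with constant coefficients and is analytic in $\Omega$, so $w_{xx}=0$ throughout. Clamping then forces $w=0$, a contradiction.

*Derivation of (c).* Clamping allows all fields to be repeated in $x$ with period $L$. Consider one harmonic $h(y)e^{ikx}$ of $w$, where $k$ is a multiple of $k_1=2\pi/L$. Let $U_m$ and $U_b$ be its contributions per unit length to $\int g\cdot Ag$ and $\int\kappa\cdot D\kappa$. With $\|\cdot\|$ denoting the $L^2$ norm in $y$,

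$$U_b\ge\hat D\left(k^4\|h\|^2+2k^2\|h'\|^2+\|h''\|^2\right). \tag{14}$$

Put $q=2\pi/p$ and apply the unitary Fourier transform in $y$ to Eq. (13). Up to sign, the left side is the transformed strain multiplied by $(\eta^2,k^2,-k\eta)$. This vector is a uniaxial force of magnitude $k^2+\eta^2$. The Cauchy–Schwarz inequality gives

$$U_m\ge\hat Aq^4k^4\int\frac{|\widehat{zh}|^2}{(k^2+\eta^2)^2}\,d\eta .$$

The function $(k^2+\eta^2)^{-2}$ is convex in $\eta^2$ and lies above its tangent at $\eta^2=q^2$. Also, integration by parts gives $\|(zh)'\|^2=q^2\|zh\|^2+\|zh'\|^2$. Hence

$$U_m\ge\frac{\hat Aq^4k^4}{(k^2+q^2)^2}\left(\|zh\|^2-\frac{2}{q^2}\|zh'\|^2\right).$$

Since $z^2=\sigma^2(1+\cos2qy)$, it follows that $\|zh'\|^2\le2\sigma^2\|h'\|^2$. Two integrations by parts give

$$\left|\int|h|^2\cos2qy\,dy\right|\le\frac{\|h'\|^2+\|h\|\|h''\|}{2q^2}.$$

Writing $\gamma(k)=\hat A\sigma^2k^2q^4/(k^2+q^2)^2$, these estimates yield

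$$U_m\ge\gamma(k)\left[k^2\|h\|^2-\frac{k^2\left(9\|h'\|^2+\|h\|\|h''\|\right)}{2q^2}\right]\ge\gamma(k)\left[k^2\|h\|^2-\frac{5U_b}{4\hat Dq^2}\right]. \tag{15}$$

The last step uses $\|h'\|^2\le\|h\|\|h''\|$, then $2k^2\|h\|\|h''\|\le k^4\|h\|^2+\|h''\|^2$, and then Eq. (14).

In the final bound $\gamma(k)$ may be replaced by $\gamma(k_1)$. This is immediate when the bracket is not positive, which by Eq. (14) includes $k=0$ and $|k|\ge q$. Otherwise $k_1\le|k|<q$, where $\gamma$ increases with $|k|$. Summing over harmonics gives

$$\int g\cdot Ag+\vartheta\int\kappa\cdot D\kappa\ge\gamma(k_1)\int w_x^2 .$$

The remaining bending term satisfies $(1-\vartheta)\int\kappa\cdot D\kappa\ge(1-\vartheta)P\varepsilon_0^C\int w_x^2$. Adding the two gives $\varepsilon^C\ge(1-\vartheta)\varepsilon_0^C+\gamma(k_1)/P$, which is Eq. (12). ∎

*4.3 Closely spaced gaps and the optimal distribution*

Let $z=Z(y/p)$, where $Z$ is any bounded function of period one. Let $D^\sigma$ equal $D^*$ except that

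$$D^\sigma_{11}=D^*_{11}+\frac{\sigma^2}{c},\qquad c=(A^{-1})_{11}+\frac{b_{12}^2}{D^*_{22}}. \tag{16}$$

For $B=0$ this is the familiar stiffening of a corrugated sheet. Its use in Eq. (1) needs proof, because the channels can flatten after buckling and the delamination front can follow them.

**Result 4.**

*(a) Consider a bounded panel and a sublaminate with any coupling and $N_y=0$. Fix $a_0$, $\rho$ and a maximum strain satisfying Eq. (1) with $D^\sigma$ in place of $D^*$. For all sufficiently small $p$, no delamination of initial area $a_0$ reaches $\rho a_0$, whatever its shape and position. For $N_y\ne0$ the same holds with Eq. (11).*

*(b) For a simple sublaminate, $\varepsilon^C$ tends as $p\to0$ to the buckling strain of a flat plate of stiffness $D^\sigma$. In particular,*

$$\lim_{p\to0}\varepsilon^C\ge\varepsilon_0^C+4\pi^2\sigma^2/L^2. \tag{17}$$

*Derivation of (a).* Suppose otherwise. By Eq. (5) there are pitches $p\to0$ and states of area $a=\rho a_0$ with $R_p\ge G_{IC}(a-a_0)>0$. These satisfy $Q\le\varepsilon J\le\varepsilon\sqrt{2HaQ}$, so their bending energies are bounded.

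Along a subsequence the applied strains converge to some $\varepsilon$. By Rellich's theorem it may also be assumed that $w_p\to w$ uniformly, $\nabla w_p\to\nabla w$ in $L^2$, and $r=\kappa_p-\kappa\to0$ weakly in $L^2$. Each compact subset of $V=\{w\ne0\}$ lies in $\Omega_p$ for small $p$. Hence $V$ has area at most $a$.

Let $\psi$ be smooth with compact support in $V$, and let $\chi$ be periodic with $\chi''=Z-\bar z$. Put $\zeta=z-\bar z$. The stress function $\varphi=p^2\chi(y/p)\psi$ generates the force

$$T=(\varphi_{yy},\varphi_{xx},-\varphi_{xy})=(\zeta\psi,0,0)+O(p).$$

This force is self-equilibrated, has zero integral and is supported in $\Omega_p$.

Choose $F$ as for Result 2(a), or for Eq. (11), but using $D^\sigma$. Equation (6) with $X=\varepsilon N-F+T$ gives

$$R_p\le\frac a2|\varepsilon N-F|_A^2+\frac12\int\left(\nabla w\cdot F\nabla w-\kappa\cdot D^*\kappa\right)+\int\left(\tfrac12|T|_A^2-T\cdot g_p-\tfrac12r\cdot D^*r\right)+o(1). \tag{18}$$

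The terms of the last integral are taken in turn. First, $\int|T|_A^2\to\sigma^2(A^{-1})_{11}\int\psi^2$.

Second, $T$ does no work on $u$ and $v$. Its work on the quadratic part of $e$ tends to zero, because $T$ is bounded and tends weakly to zero while $\nabla w_p$ converges strongly. Moreover, $r_1$ and $r_6$ are $x$-derivatives of functions that tend to zero in $L^2$. Their integrals against $\psi$ times any uniformly bounded function of $y$ therefore tend to zero. Thus

$$\int T\cdot g_p=\sigma^2\int\psi\kappa_1+b_{12}\int\zeta\psi r_2+o(1).$$

Third, use $\frac12r\cdot D^*r\ge m\cdot r-\frac12m\cdot D^{*-1}m$ with $m=-\zeta\psi(b_{12}/D^*_{22})(D^*_{12},D^*_{22},D^*_{26})$. The terms in $r_1$ and $r_6$ again tend to zero, so

$$\frac12\int r\cdot D^*r\ge-b_{12}\int\zeta\psi r_2-\frac{\sigma^2b_{12}^2}{2D^*_{22}}\int\psi^2+o(1).$$

The terms in $r_2$ cancel, and the last integral of Eq. (18) is at most $\sigma^2\int(\frac12c\psi^2-\psi\kappa_1)+o(1)$.

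Since $\kappa=0$ almost everywhere outside $V$, $\psi$ can approach $\kappa_1/c$ in $L^2$. This contributes $-(\sigma^2/2c)\int\kappa_1^2$, which converts $D^*$ into $D^\sigma$ in the middle term. That term is then not positive, by the choice of $F$. Therefore

$$\limsup R_p\le\tfrac a2|\varepsilon N-F|_A^2<G_{IC}(a-a_0),$$

a contradiction.

*Derivation of (b).* Take a smooth $w$ of compact support in $\Omega$, and set

$$u=\bar zw_x+p\chi'(y/p)\alpha,\qquad v=\bar zw_y+p\chi'(y/p)\beta,$$

where $\alpha$ and $\beta$ are defined by $\kappa+(0,\beta,\alpha)=\kappa_1e_0$. The linearised strain is $g=\zeta\kappa_1e_0+O(p)$. The numerator of Eq. (9) therefore tends to $\int\kappa\cdot D^\sigma\kappa$. Such $w$ are dense, which bounds $\limsup\varepsilon^C$ by the stated value.

Conversely, normalise the minimisers of Eq. (9) by $P\int w_x^2=1$. Their bending energies are bounded, so a subsequence converges as in (a) and the normalisation is retained. Equation (6) with $X=T$ shows that the lower limit of their numerators is at least $\int\kappa\cdot D^\sigma\kappa$. This proves convergence.

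Finally, $w_x$ has period $L$ and zero mean in $x$. Wirtinger's inequality gives $\int w_{xx}^2\ge(2\pi/L)^2\int w_x^2$, and Eq. (17) follows because $c=1/P$. ∎

**Optimal distribution.** By Result 3(a), channels must be aligned if a delamination is to stay closed wherever the impact occurs. By Result 4, the limiting buckling strain and the guaranteed strain depend on the profile only through $\sigma^2$. The first increases strictly with $\sigma^2$ and the second never decreases.

For $-d\le z\le0$ and $\bar z=-fd$, the elementary identity

$$\sigma^2=f(1-f)d^2-\overline{(-z)(z+d)} \tag{19}$$

shows that $\sigma^2\le d^2/4$. Equality requires $z$ to take only the values $0$ and $-d$, with $f=\frac12$.

*The optimal closely spaced distribution for a given depth therefore has gaps along the load, stacked directly above one another and covering half the width. For a simple sublaminate it raises the limiting buckling strain by at least $\pi^2d^2/L^2$.*

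*4.4 Numerical values*

For an isotropic sublaminate of thickness $t$, Eq. (16) multiplies $D_{11}$ by $1+\mu$, where $\mu=12(1-\nu^2)\sigma^2/t^2$. A matrix $M$ for Eq. (8) follows from the identity

$$(k^2+\eta^2)^2+\mu k^4=k^2\left[(1+\mu-\tau^2)k^2+2(1+\tau)\eta^2\right]+(\eta^2-\tau k^2)^2 .$$

Choosing $\tau=(\sqrt{4+3\mu}-1)/3$ makes $1+\mu-\tau^2=2\tau(1+\tau)$, and so

$$\varepsilon_m\ge\frac{\pi j^2(1+\tau)\sqrt\tau\;t^2}{3(1-\nu^2)\,a_0}. \tag{20}$$

Table 1 evaluates Eq. (20) for the area of a 40mm circle. It also gives the guaranteed strain below which that area cannot double, found by maximising Eq. (1) over $1<\rho\le2$. The least value over the outer four interfaces rises by 14% for $d=0.5$mm and by 42% for $d=1$mm.

**Table 1.** Guaranteed strains, with lower bounds on $\varepsilon_m$ in brackets (μstrain, rounded down). Values with gaps are for the optimal distribution in the limit of close spacing. The critical interface is in bold.

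| Sublaminate plies | No gaps | $d=0.5$mm | $d=1$mm |
|---|---|---|---|
| 1 | 6180 (250) | 6630 (1160) | 7470 (2840) |
| 2 | 4790 (1030) | 5390 (2220) | **6610** (4640) |
| 3 | **4650** (2320) | **5320** (3660) | 7540 (6620) |
| 4 | 5240 (4130) | 6370 (5540) | 9410 (8900) |

For finite pitch, consider a circle of diameter $L$. The trial mode $[1-4(x^2+y^2)/L^2]^2$, measured from its centre, gives $P\varepsilon_0^C\le128D_{11}/L^2$. The last factor in Eq. (12) is therefore at least $1-4.06p^2/L^2$.

With $L=40$mm, $p=6.35$mm and a sinusoid 0.5mm deep from crest to trough, buckling is delayed by at least 650 μstrain. This is about 85% of the gain in Eq. (17). The buckling strains of the 2, 3 and 4-ply sublaminates rise by at least 35%, 15% and 8% respectively.

## 5 Discussion of tow gap and Barrier model results

*5.1 Distribution of gaps*

Staggering can remove the benefit. If $n$ plies of thickness $t_p$ each have gap fraction $f$ and consolidate fully, stacked gaps give $\sigma^2=n^2t_p^2f(1-f)$. Gaps staggered without overlap give $t_p^2nf(1-nf)$, which vanishes when $nf=1$.

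The optimum need not cost axial stiffness or add mass. Moving every second tow of one 0° ply onto its neighbour produces lanes of nominal depth $2t_p=0.5$mm from the same material. Consolidation will round the profile, so $\sigma$ should be measured on a section. Plies against a flat tool gain nothing.

The delay in buckling can exceed the whole post-buckling reserve of a gap-free sublaminate. In the 4-ply example, the Strip model places growth at most $G_{IC}/(2A_{11}\varepsilon_0^C)<1000$ μstrain above buckling. Optimal 0.5mm lanes delay buckling by at least 1540 μstrain in the limit. The gapped sublaminate is then still unbuckled at the strain for which growth is predicted without gaps.

*5.2 Compression after impact*

The coupons of Rhead et al. (2013) had oblique gaps and, in coupon B, a sublaminate that varied from two to four plies. Result 2(c) covers this case. Lamination theory gives a laminate modulus of 78.7GPa, $\nu=0.48$ and $H=51.3$kN/mm for the outer four plies. Hence $\varepsilon_*\approx4415$ μstrain, and the delaminated area cannot double below 3120 μstrain for any arrangement of gaps.

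The reported failure stresses correspond to nominal strains of 4260 and 4870 μstrain, which are consistent with this bound. Two tests do not validate it. At 4260 μstrain the bound permits a fourteen-fold increase in area, so $\rho$ should be chosen to suit the panel and not taken to infinity.

The results have the following limits.

- They are statements about the model of Section 2. Bending of the base, residual stress, transverse shear, fibre failure and fatigue are excluded, and the impact damage is taken as given.
- Equations (12) and (17) bound actual gains in buckling strain within the model. Table 1 compares guaranteed strains, which are not predictions of failure.
- Optimality is proved for periodic gaps in the limit of close spacing. An explicit finite-pitch gain is proved only for buckling of simple sublaminates with sinusoidal channels.
- The gain measured for the 45° gap of coupon B is not explained here. It may arise from the smaller damage area or the prevention of coalescence proposed by Rhead et al. (2013).

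## 6 Conclusions

A closed-form strain has been derived below which a buckled delamination cannot reach a prescribed area. It is a proven bound within thin-film theory and needs no assumed outline, mode shape or mode mixity. Versions of it apply to every distribution of tow gaps.

For uncoupled sublaminates under uniaxial force, the direction of a gap is decisive. Channels across the load remove the buckling threshold, while channels along it always raise it. For close spacing the optimal distribution is a set of stacked, aligned lanes covering half the width, which delays buckling by at least $\pi^2d^2/L^2$. In the example, such lanes raised the guaranteed strain by 14% to 42%. Tests are now required to establish how they affect the damage formed during impact.
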